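\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\bfo}{\mathrm{bfo}}
\newcommand{\id}{\mathrm{id}}

\title[A Short Construction of a Dense Bounded Finite-One Degree]
{A Short Construction of a Bounded Finite-One Degree\\
Whose One-One Degrees Are Ordered Like the Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Richter, Stephan, and Zhang, Cintioli proved that
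there is a set $U\leq_T\emptyset''$ such that the one-one degrees inside
the bounded finite-one degree of $U$ are ordered like the rationals. We
give a short, self-contained proof.

The set $U$ is the pointwise limit of a sequence of computable labellings
of $\N$, chosen so that every bounded finite-one reduction to $U$
receives a dyadic weight. Comparing weights decides one-one reducibility
within the degree: one direction is the pigeonhole principle, and the
other matches fibres in increasing order. The cancellation, absorption
and cylinder arguments of the original proof are not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A many-one reduction is \emph{bounded finite-one} if, for some constant
$c$, it takes no value more than $c$ times. Each degree under this
reducibility is a union of one-one degrees, and we are concerned with the
order in which those one-one degrees can be arranged.

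Richter, Stephan, and Zhang \cite[Section~4]{RSZ} showed that this order
can have type $\omega$, and asked whether it can be a dense linear order
\cite[Open Question~3]{RSZ}. Cintioli showed that for typical sets, in
the sense of both measure and category, it has an infinite antichain
\cite[Section~6]{CintioliRigidity}, and that it can contain a dense chain
alongside incomparable elements \cite{CintioliProfiles}. He then settled
the question with the following theorem
\cite[Corollary~5.1]{CintioliDense}, of which we give a simpler proof.

\medskip
\noindent
\textbf{Main Theorem (Corollary~\ref{cor:main}).}
\emph{Let $\D_{>0}$ denote the positive dyadic rationals. For some
noncomputable set $U\leq_T\emptyset''$,}
\[
  \bigl(\{[B]_1:B\equiv_{\bfo}U\},\leq_1\bigr)
  \cong(\D_{>0},\leq)\cong(\mathbb Q,\leq).
\]

\medskip

We also recover the explicit description given in \cite{CintioliDense}:
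there are sets $U_0=U,U_1,\ldots$ such that the degree corresponding to
$m/2^s$ is that of the join of $m$ copies of $U_s$.

The proof in \cite{CintioliDense}, the only earlier one we know of,
builds a noncylindrical set $U$ for which the joins $U\oplus X$ with
$X\leq_1U$ can be classified. A second argument extends this
classification to the whole degree. It proves a cancellation theorem by
analysing the components of a computable graph, uses it to separate the
finite joins and to carry the classification from $U$ to each $U_s$, cuts
a bounded reduction into injective pieces, shows that joining with a
fixed set acts as a translation, and cancels once more.

We dispense with that second argument by changing what the construction
is asked to do. First, it homogenizes all bounded finite-one maps, so
that each such map $f$ has a dyadic weight $\mu(f)$ from the outset.
Second, it diagonalizes against pairs of such maps, so that two
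reductions of the same set to $U$ have the same weight. Both tasks are
carried out by a single relabelling rule
(Theorem~\ref{thm:construction}). The rule keeps all decided numbers in
two infinite classes, and these take the place of the absorption lemmas.
The classification then comes down to comparing sizes of fibres
(Theorem~\ref{thm:comparison}).

Several ideas are taken from \cite[Section~3]{CintioliDense}: merging
blocks in pairs, deciding infinitely many blocks each way, diagonalizing
by deciding two blocks oppositely, and the selection argument of
Lemma~\ref{lem:selection}. Building a set from ever coarser computable
partitions is in the tradition of Lachlan's work on initial segments
\cite{Lachlan1969,Lachlan1970}, and counting fibres to defeat a one-one
reduction also occurs in \cite[Section~2]{RSZ}. No result of these papers
is assumed below.

\section{Preliminaries}

For background in computability theory see \cite{Soare}. We use the fact
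that $\emptyset''$ decides $\Pi^0_2$ statements uniformly, and Cantor's
theorem that every countable dense linear order without endpoints is
isomorphic to $(\mathbb Q,\leq)$.

Functions map $\N$ to $\N$ and are total. A set $A\subseteq\N$ is viewed
as a function with values in $\{0,1\}$, so that $A\circ f$ is the set
$f^{-1}(A)$. Let $\F$ be the class of computable functions that are at
most $c$-to-one for some $c$; it is closed under composition. Then
$B\leq_{\bfo}A$ means that $B=A\circ f$ for some $f\in\F$, and $B\leq_1A$
means that $f$ can be taken injective. The induced equivalences are
$\equiv_{\bfo}$ and $\equiv_1$, and $[B]_1$ is the one-one degree of $B$.
For $m\geq1$, the join of $m$ copies of $A$ is
\[
  mA=\{x:\lfloor x/m\rfloor\in A\}.
\]
The maps $x\mapsto\lfloor x/m\rfloor$ and $x\mapsto mx$ show that
$mA\equiv_{\bfo}A$.

We shall obtain one-one reductions from the following standard
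observation, in which fibres may be infinite.

\begin{lemma}[Matching]\label{lem:matching}
If $u$ and $v$ are computable and $|u^{-1}(n)|\leq|v^{-1}(n)|$ for all
$n$, then $u=v\circ h$ for some computable injection $h$.
\end{lemma}

\begin{proof}
Given $x$, compute $n=u(x)$ and the number $i$ such that $x$ is the
$i$-th element of $u^{-1}(n)$. Search for the $i$-th element of
$v^{-1}(n)$, which exists by hypothesis, and call it $h(x)$.
\end{proof}

\begin{definition}
For $k\in\N$, a function $u$ is \emph{$k$-regular} if $|u^{-1}(n)|=k$ for
all $n\geq2$. It is \emph{regular} if it is $k$-regular for some
$k\in\N$.
\end{definition}

\section{The relabelling construction}

At stage $s$ each number $x$ will carry a label $p_s(x)$. The labels $0$
and $1$ are final and give the value $U(x)$. Every other label is shared
by a block of $2^s$ undecided numbers. The next lemma selects the labels
from which the blocks of the following stage are made.

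\begin{lemma}[Selection]\label{lem:selection}
Let $u$ be computable, and suppose that the sizes $|u^{-1}(n)|$,
$n\geq2$, have a common finite bound. Then there are $k\in\N$ and a
computable sequence $n_0<n_1<\cdots$ with $|u^{-1}(n_i)|=k$ for all $i$.
From an index for $u$, the oracle $\emptyset''$ finds an index for such a
sequence.
\end{lemma}

\begin{proof}
The sets $V_t=\{n\geq2:|u^{-1}(n)|\geq t\}$ are uniformly computably
enumerable, $V_0$ is infinite, and $V_t$ is empty for large $t$. So there
are $k$ and $b$ such that $V_k$ is infinite and $V_{k+1}\subseteq[0,b]$.
This is a $\Pi^0_2$ property of $(k,b)$, so $\emptyset''$ can search for
such a pair. Now enumerate $V_k$, keeping each element that exceeds $b$
and all elements kept before it.
\end{proof}

\begin{theorem}[Relabelling Construction]\label{thm:construction}
There are an infinite and coinfinite set $U\leq_T\emptyset''$ and
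computable surjections $p_0=\id,p_1,p_2,\ldots$ such that, for all
$f,g\in\F$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each $s$ there is a set $U_s$ with $U=U_s\circ p_s$;
\item $p_s\circ f$ is regular for some $s$;
\item if $p_s\circ f$ is $k$-regular, then $p_{s+1}\circ f$ is
      $2k$-regular and, when $k>0$, takes each of the values $0$ and $1$
      infinitely often;
\item if $U\circ f=U\circ g$, then
      $(p_s\circ f)^{-1}(2)\subseteq(p_s\circ g)^{-1}(2)$ for infinitely
      many $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statement ``program $e$ computes a total, at most $c$-to-one
function'' is $\Pi^0_2$ in $(e,c)$. Hence $\emptyset''$ computes indices
for a list $(f_s,g_s)_{s\in\N}$ of the pairs in $\F\times\F$ in which
every pair occurs infinitely often.

\medskip
\noindent
\textbf{Stage $s$.}
We are given a computable $2^s$-regular surjection $p_s$, beginning with
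$p_0=\id$. If some $x$ satisfies
\begin{equation}\label{eq:witness}
  p_s(f_s(x))=2\neq p_s(g_s(x)),
\end{equation}
take the least such $x$ and put $a=p_s(g_s(x))$. Otherwise put $a=0$. In
both cases $a\neq2$.

As $p_s$ is regular and $f_s\in\F$, Lemma~\ref{lem:selection} applies to
$p_s\circ f_s$. Take the resulting sequence $(n_i)$, dropping initial
terms so that $n_0>\max(a,2)$. Let $q_s$ send $n_0,n_1,n_2,\ldots$ in
order to
\[
  0,1,2,2,\quad 0,1,3,3,\quad 0,1,4,4,\quad\ldots
\]
Let $q_s(1)=1$, and let $q_s(n)=0$ for all remaining $n\neq2$. Then
$q_s(a)\in\{0,1\}$, and we complete the stage by setting
\[
  q_s(2)=1-q_s(a),\qquad p_{s+1}=q_s\circ p_s.
\]

The map $q_s$ is onto, and it is computable because $(n_i)$ is computable
and increasing. For every $j$ we have
$q_s^{-1}(j+2)=\{n_{4j+2},n_{4j+3}\}$, $q_s(n_{4j})=0$ and
$q_s(n_{4j+1})=1$. Therefore, for any function $u$ and any $k\in\N$:
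\begin{itemize}
\item[$(*)$] if $|u^{-1}(n_i)|=k$ for all $i$, then $q_s\circ u$ is
$2k$-regular and, when $k>0$, takes each of the values $0$ and $1$
infinitely often.
\end{itemize}
With $u=p_s$, this shows that $p_{s+1}$ is $2^{s+1}$-regular, so the
construction can continue. With $u=p_s\circ f_s$ it gives (ii), and with
$u=p_s\circ f$ it gives (iii).

\medskip
\noindent
\textbf{The set $U$.}
Each $q_s$ fixes $0$ and $1$, and satisfies $q_s(n)<n$ for $n\geq2$,
since $q_s(n_i)\leq i<n_i$. So the labels $p_s(x)$ decrease until they
settle at $0$ or $1$, and we may define
\[
  U(x)=\lim_s p_s(x)=p_x(x).
\]
Numbers with the same label at stage $s$ have the same label at all later
stages, which gives~(i). By $(*)$, $p_1$ takes both final labels
infinitely often, so $U$ is infinite and coinfinite. The oracle
$\emptyset''$ decides whether \eqref{eq:witness} has a solution and finds
an index for $(n_i)$. It thus computes an index for $p_s$ from $s$, and
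$U\leq_T\emptyset''$.

Finally, suppose that $(f_s,g_s)=(f,g)$ and that the inclusion in (iv)
fails at $s$. Then stage $s$ chose an $x$ satisfying \eqref{eq:witness},
and
\[
  U(f(x))=q_s(2)\neq q_s(a)=U(g(x)).
\]
As $(f,g)$ is listed infinitely often, (iv) follows.
\end{proof}

\section{From weights to reductions}

Fix $U$, $(p_s)$ and $(U_s)$ as in Theorem~\ref{thm:construction}; the
numerals (i)--(iv) refer to that theorem.

\begin{definition}
The \emph{weight} of $f\in\F$ is $\mu(f)=k/2^s$, where $s$ and $k$ are
any numbers such that $p_s\circ f$ is $k$-regular.
\end{definition}

Such numbers exist by (ii). By (iii), the ratio does not depend on their
choice, and $p_s\circ f$ is $2^s\mu(f)$-regular for all large $s$. Note
that $\mu(\id)=1$.

\begin{theorem}[Comparison]\label{thm:comparison}
Let $f,g\in\F$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $U\circ f$ reduces to $U\circ g$ by a computable, at most
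      $c$-to-one function, then $\mu(f)\leq c\,\mu(g)$.
\item If $0<\mu(f)\leq\mu(g)$, then $U\circ f\leq_1U\circ g$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $h$ be the reduction, so that $U\circ f=U\circ g\circ h$. By (iv)
for the pair $(f,g\circ h)$, there are arbitrarily large $s$ for which
$h$ maps $(p_s\circ f)^{-1}(2)$ into $(p_s\circ g)^{-1}(2)$. For large
$s$ these sets have $2^s\mu(f)$ and $2^s\mu(g)$ elements respectively.
Hence $\mu(f)\leq c\,\mu(g)$.

(b) Fix a large $s$. Over each $n\geq2$, the fibres of $p_s\circ f$ and
$p_s\circ g$ have sizes $2^s\mu(f)\leq2^s\mu(g)$. Over $0$ and $1$, the
fibres of $p_s\circ g$ are infinite by (iii). Lemma~\ref{lem:matching}
gives a computable injection $h$ with $p_s\circ f=p_s\circ g\circ h$.
Composing on the left with $U_s$ yields $U\circ f=U\circ g\circ h$.
\end{proof}

\section{The dense degree}

It remains to see that the weights occurring in the degree of $U$ are
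precisely the positive dyadic rationals.

\begin{corollary}\label{cor:main}
The set $U\leq_T\emptyset''$ is noncomputable, and
\[
  \bigl(\{[B]_1:B\equiv_{\bfo}U\},\leq_1\bigr)
  \cong(\D_{>0},\leq)\cong(\mathbb Q,\leq),
\]
where the first isomorphism sends $[mU_s]_1$ to $m/2^s$ for all $m\geq1$
and $s\in\N$.
\end{corollary}

\begin{proof}
Every $B\equiv_{\bfo}U$ has the form $U\circ f$ with $f\in\F$. Since
$U\leq_{\bfo}B$, Theorem~\ref{thm:comparison}(a) gives
$1=\mu(\id)\leq c\,\mu(f)$ for some $c$, so $\mu(f)\in\D_{>0}$. For maps
of positive weight, the two parts of that theorem give
\begin{equation}\label{eq:order}
  U\circ f\leq_1U\circ g\iff\mu(f)\leq\mu(g).
\end{equation}
Thus $[U\circ f]_1\mapsto\mu(f)$ is a well-defined order embedding of
$\{[B]_1:B\equiv_{\bfo}U\}$ into $\D_{>0}$.

To see that it is onto, fix $m\geq1$ and $s$, and let $f(x)$ be the least
$y$ with $p_s(y)=\lfloor x/m\rfloor$. Then $f$ is computable and
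$p_s(f(x))=\lfloor x/m\rfloor$, so
\[
  f\in\F,\qquad \mu(f)=m/2^s,\qquad U\circ f=U_s\circ p_s\circ f=mU_s.
\]
The case $m=2^s$ gives $2^sU_s\equiv_1U$ by \eqref{eq:order}. Hence
$mU_s\equiv_{\bfo}2^sU_s\equiv_1U$ for every $m\geq1$, and the value
$m/2^s$ is attained at $[mU_s]_1$. The second isomorphism is Cantor's
theorem.

In particular $2U\nleq_1U$, since $U_0=U$. If the infinite and coinfinite
set $U$ were computable, Lemma~\ref{lem:matching} with $u=2U$ and $v=U$
would give $2U\leq_1U$. So $U$ is noncomputable.
\end{proof}

\section{Conclusion}

Within the bounded finite-one degree of $U$, the one-one degree of a set
is determined by a single number, the weight of any bounded finite-one
reduction of that set to $U$. The tower relations $U_s\equiv_12U_{s+1}$
of \cite{CintioliDense}, and the fact that the sets $mU_s$ represent all
the one-one degrees, are both contained in Corollary~\ref{cor:main}. The
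oracle $\emptyset''$ is needed to list $\F$ and to apply
Lemma~\ref{lem:selection}, so this proof does not address the question,
raised in \cite{CintioliDense}, of whether $U$ can be taken below
$\emptyset'$.

\end{document}
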